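\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DB}{\textup{\textbf{(DB)}}}
\newcommand{\FD}{\textup{\textbf{(FD)}}}
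\newcommand{\SD}{\textup{\textbf{(SD)}}}
\newcommand{\BG}{\textup{\textbf{(BG)}}}

\title{The generalized porous medium equation on graphs: optimal data, life span, and classification of nonnegative solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which unbounded data are admissible for the generalized porous medium equation on weighted graphs. On an arbitrary graph, for nonlinearities of slow or fast diffusion type and data bounded below, a global solution bounded below exists if and only if a single implicit Euler step of every length is solvable. A version of this condition is sufficient for every nonlinearity and for data of either sign.

We then give explicit criteria. On graphs of bounded geometry, we characterize local existence for every doubling nonlinearity of at most linear growth. For $\phi(s)=s^m$ with $0<m<1$, the threshold is $\log(1+u_0(x))=O(m^{-|x|})$, and we classify all nonnegative solutions by their traces at infinity. For $m>1$, on Cayley graphs of polynomial growth, we identify the optimal class of data, estimate the life span from both sides, and prove that nonnegative solutions are unique.
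\end{abstract}

\section{Introduction}

This paper concerns the \emph{generalized porous medium equation} (GPME), or filtration equation, and its Cauchy problem
\begin{equation}\tag{Cauchy-GPME}\label{CP}
\begin{cases}
(\pt+\Delta\Phi)u=f &\text{on }(0,T)\times X\\
u(0,\cdot)=u_0 &\text{on }X.
\end{cases}
\end{equation}
Here $\Delta$ is the nonnegative Laplacian of a weighted graph $G=(X,w,\kappa,\mu)$, and $\Phi u=\phi\circ u$. The \emph{nonlinearity} $\phi\colon\R\to\R$ is continuous and nondecreasing with $\phi(0)=0$. The model case is $\phi_m(s)=s|s|^{m-1}$ with $m>0$.

On $\R^N$, the data of nonnegative solutions are well understood, beginning with Widder's work on the heat equation \cite{W}. For $m>1$, they are the data whose averages over balls $B_R$ are $O(R^{2/(m-1)})$, and they determine the solution. This is due to Aronson--Caffarelli \cite{AC}, B\'enilan--Crandall--Pierre \cite{BCP} and Dahlberg--Kenig \cite{DK1}; see \cite{DK2} for more general $\phi$. For $m<1$, Herrero and Pierre \cite{HP} showed that no growth condition is needed. Large data on manifolds are studied in \cite{GMP1,GMP2}.

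On graphs, existence is known for data in $\ell^1$ \cite{BSW,BKSW} and, for power nonlinearities, in $\ell^r$ \cite{SuZ}. The closest result to ours is the main existence theorem of Bianchi, Hua, Setti and Wojciechowski \cite[Theorem~1]{BHSW}. For $u_0\in\ell^\infty(X)$ and $f\in C([0,\infty);\ell^\infty(X))$, it provides a minimal and a maximal global solution between two spatially constant barriers. The same authors later proved that, for nonconstant $\phi$, bounded solutions are unique exactly when $G$ is stochastically complete at infinity \cite{BHSW2}.

Our first result replaces boundedness in \cite[Theorem~1]{BHSW} by an optimal condition. Let $u_0$ be arbitrary, let $f$ be continuous in $t$ at each vertex, and set
\[
g_\pm(t):=u_0^\pm+\int_0^tf^\pm(s,\cdot)\,ds .
\]
The hypotheses \DB, \FD{} and \SD{} are stated in Subsection~\ref{ss:ass}. They express doubling, sublinear and superlinear growth of $\phi$ at $+\infty$, and involve no convexity, smoothness or strict monotonicity. If $\phi(s)\asymp s^m$ for large $s$, then \FD{} holds for $m<1$ and \SD{} holds for $m>1$.

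\begin{mainthm}[see Theorem~\ref{t:main} and Corollary~\ref{c:sharp}]\label{A}
Let $G$ be any graph.
\begin{enumerate}[(i)]
\item Let $\phi$ be arbitrary. Suppose that, for all $t>0$ and both signs, $v+t\Delta\Phi v=\pm2g_\pm(t)$ has a solution with $\pm v\ge0$. Then \eqref{CP} has an ordered pair of global sub- and supersolutions, and a minimal and a maximal solution between any such pair.
\item Assume \FD{} or \SD, and let $u_0$ and $f$ be bounded below. Then \eqref{CP} has a global solution bounded below if and only if
\[
v+t\Delta\Phi v=g_+(t)
\]
has a nonnegative solution for every $t>0$.
\item Suppose that \DB{} holds and $\phi(s)/s$ is monotone for large $s$. If neither \FD{} nor \SD{} holds, then the equivalence in \textup{(ii)} fails on some graph.
\end{enumerate}
\end{mainthm}

Bounded data satisfy the hypothesis of (i), so Theorem~\ref{A} contains \cite[Theorem~1]{BHSW}. Part (ii) rests on Theorem~\ref{t:life}: the life span is comparable to the length of the longest solvable Euler step, with constants independent of the graph. Links between nonlinear diffusion and semilinear elliptic equations were used earlier, in the continuous setting, in \cite{DdP,GMP1,GMP2}.

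The remaining results concern $f=0$ and $u_0\ge0$. We write $|x|$ for the distance from $x$ to a fixed vertex. On graphs of bounded geometry \BG, which include all Cayley graphs of infinite finitely generated groups, there is an explicit test. It covers every $\phi$ which is concave on $[0,\infty)$, including the nearly linear ones excluded from Theorem~\ref{A}(ii).

\begin{mainthm}[see Theorem~\ref{t:travel}]\label{B}
Assume \BG, \DB{} and $\sup_{s\ge1}\phi(s)/s<\infty$. For $n\ge1$ and $s\ge0$, let
\begin{equation}\label{tau}
\tau_n(s):=\inf\Big\{\sum_{k=1}^n\frac{s_{k-1}}{1+\phi(s_k)}\ \Big|\ s_0=1,\ s_1,\dots,s_{n-1}\ge1,\ s_n=s\Big\}.
\end{equation}
A nonnegative solution exists for some positive time if and only if $\inf_{|x|\ge1}\tau_{|x|}(u_0(x))>0$.
\end{mainthm}

For fast diffusion, we can list all nonnegative solutions. Let
\[
\HH:=\Big\{h\colon X\to[0,\infty)\ \Big|\ h(x)=m\max_{y\sim x}h(y)\text{ for all }x\Big\},
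\qquad
\tr g(x):=\limsup_{|y|\to\infty}m^{d(x,y)}\log(1+g(y)).
\]
After taking logarithms, $\HH$ is a max-plus eigenspace of the kind studied in \cite{AGW}.

\begin{mainthm}[see Theorem~\ref{t:class}]\label{C}
Assume \BG{} and let $\phi=\phi_m$ with $0<m<1$. A nonnegative solution exists if and only if $\log(1+u_0(x))=O(m^{-|x|})$. In this case, $u\mapsto\tr u(\cdot)$ is a bijection from the nonnegative solutions on $[0,T)$ onto the nondecreasing left-continuous maps $h\colon(0,T)\to\HH$ with $h\ge\tr u_0$.
\end{mainthm}

Thus, the Herrero--Pierre theory fails on $\Z^N$: some data admit no nonnegative solution, and all the others admit infinitely many. For $m>1$, the Euclidean picture persists.

\begin{mainthm}[see Theorem~\ref{t:cayley}]\label{D}
Let $G$ be a Cayley graph of polynomial growth of order $N\ge1$ and let $\phi=\phi_m$ with $m>1$. Then nonnegative solutions are unique, and their life span is comparable to
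\[
\Big(\limsup_{R\to\infty}R^{-N-\frac2{m-1}}\sum_{|x|\le R}u_0(x)\Big)^{1-m}\in[0,\infty].
\]
\end{mainthm}

If $\phi$ satisfies neither \FD{} nor \SD{} and Theorem~\ref{B} does not apply, as for $\phi(s)=s\log(e+|s|)$, we obtain only a sufficient condition.

Section~\ref{s:pre} fixes the setting. Section~\ref{s:comp} gives the comparison principles and the constructions by exhaustion. Theorem~\ref{A} is proved in Section~\ref{s:euler}, Theorems~\ref{B} and~\ref{C} in Section~\ref{s:bg}, and Theorem~\ref{D} in Section~\ref{s:cayley}.

\section{Preliminaries}\label{s:pre}

\subsection{Function spaces and graphs}
We use the framework of \cite{KLW,BHSW}. The set $X$ is countable, $\mu>0$ and $\kappa\ge0$ are functions on $X$, and $w\colon X\times X\to[0,\infty)$ is symmetric with $w(x,x)=0$ and $\sum_yw(x,y)<\infty$. We write $x\sim y$ if $w(x,y)>0$. Graphs are connected, but need not be locally finite. We denote the combinatorial distance by $d$, fix $o\in X$, and put $|x|=d(o,x)$ and $B_R=\{x\mid |x|\le R\}$. The set $\partial_e\Om$ consists of the vertices outside $\Om$ with a neighbor in $\Om$. Throughout, $(\Om_n)$ is an increasing sequence of finite sets with union $X$.

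Let $\F$ be the space of $v\colon X\to\R$ with $\sum_yw(x,y)|v(y)|<\infty$ for all $x$. On $\F$,
\[
\Delta v=\Deg\cdot v-\A v,\qquad
\A v(x)=\frac1{\mu(x)}\sum_yw(x,y)v(y),\qquad
\Deg(x)=\frac{\sum_yw(x,y)+\kappa(x)}{\mu(x)}.
\]
We often use that $\Delta c\ge0$ for constants $c\ge0$.

\subsection{Solutions}
For unbounded data on graphs which are not locally finite, it is natural to impose the equation for almost every time.

\begin{definition}
Let $0<T\le\infty$ and $\Om\subseteq X$. Let $u\colon[0,T)\times X\to\R$ be measurable in $t$, with $\int_0^t|\Phi u|\,ds\in\F$ for all $t<T$. Then $u$ is a \emph{solution on $[0,T)\times\Om$} if, for every $x\in\Om$, the function $u(\cdot,x)$ is locally absolutely continuous on $[0,T)$, and
\[
u(0,x)=u_0(x),\qquad (\pt+\Delta\Phi)u(t,x)=f(t,x)\quad\text{for a.e. }t.
\]
\emph{Subsolutions} and \emph{supersolutions} are defined with $\le$ and $\ge$ in both relations. We omit $\Om$ if $\Om=X$, and say \emph{global} if $T=\infty$.
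\end{definition}

For functions of $(t,x)$, ``bounded'' and ``bounded below'' refer to each strip $[0,t]\times X$ with $t<T$.

A \emph{pointwise solution} in the sense of \cite{BHSW} is continuous in $t$, is $C^1$ for $t>0$, and satisfies the equation everywhere. A solution is pointwise if each series $\A\Phi u(t,x)$ converges absolutely and locally uniformly in $t\in(0,T)$. This is the case if $G$ is locally finite or $u$ is bounded. Conversely, a pointwise solution bounded below is a solution: integrate over $[\eps,t]$ and use monotone convergence.

As is classical for this equation, see \cite{V}, we work with the \emph{potential} $U(t)=\int_0^t\Phi u\,ds$ of a solution. On $\Om$, it satisfies
\begin{equation}\label{int}
u=u_0+\int_0^tf\,ds-\Delta U,\qquad \pt U=\Phi u .
\end{equation}

\subsection{Assumptions on the nonlinearity and on the graph}\label{ss:ass}
Put $\psi(s):=1+\phi(s^+)$ for $s\in\R$. The following conditions are in force only where stated. In them, $K\ge1$ is a constant.
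\begin{itemize}[leftmargin=4em]
\item[\DB] $\psi(2s)\le K\psi(s)$ for all $s$. \hfill(``Doubling'')
\item[\FD] For some $\theta\in(0,1)$, $\psi(rs)\le Kr^\theta\psi(s)$ for $r\ge1$, $s\ge0$. \hfill(``Fast diffusion'')
\item[\SD] \DB{} holds and, for some $\theta>1$, $\psi(rs)\ge K^{-1}r^\theta\psi(s)$ for $r,s\ge1$. \hfill(``Slow diffusion'')
\item[\BG] $X$ is infinite and, for some $c_0,D>0$, $\Deg\le D$ and $w(x,y)\ge c_0\mu(x)$ whenever $x\sim y$. \hspace*{\fill}(``Bounded geometry'')
\end{itemize}
Note that \FD{} implies \DB{} after enlarging $K$, and that \BG{} implies local finiteness and $c_0\le D$.

\section{Comparison principles and extremal solutions}\label{s:comp}

In this section, $G$ and $\phi$ are arbitrary.

\subsection{Comparison principles}
Part (a) below, with its proof, is \cite[Theorem~3.1]{BHSW} in our regularity class. Parts (b) and (c) compare potentials.

\begin{lemma}\label{l:comp}
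Let $\Om$ be finite and $g\colon X\to\R$.
\begin{enumerate}[(a)]
\item Let $u$ be a subsolution and $v$ a supersolution on $[0,T)\times\Om$. If $u\le v$ on $[0,T)\times\partial_e\Om$, then $u\le v$ on $[0,T)\times\Om$.
\item Let $I=[t_0,t_1]$ and let $Z,W\colon I\to\F$ be $C^1$ at each vertex of $\Om$, with $\pt Z\le\phi(g-\Delta Z)$ and $\pt W\ge\phi(g-\Delta W)$ on $I\times\Om$. If $Z\le W$ on $(\{t_0\}\times\Om)\cup(I\times\partial_e\Om)$, then $Z\le W$ on $I\times\Om$.
\item Let $\lambda>0$ and $Z,W\in\F$, with $Z\le\lambda\phi(g-\Delta Z)$ and $W\ge\lambda\phi(g-\Delta W)$ on $\Om$. If $Z\le W$ on $\partial_e\Om$, then $Z\le W$ on $\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h=\Phi u-\Phi v$ and $E=\{x\in\Om\mid u(t,x)>v(t,x)\}$. Then $h\ge0$ on $E$ and $h\le0$ on $\partial_eE$. Hence, for a.e.\ $t$,
\[
\frac d{dt}\sum_\Om(u-v)^+\mu\le-\sum_E\mu\,\Delta h=-\sum_{x\in E,\,y\notin E}w(x,y)(h(x)-h(y))-\sum_E\kappa h\le0 .
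\]

(b) Otherwise, for small $\eps>0$, the function $Z-W-\eps(t-t_0)$ has a positive maximum over $I\times\Om$, attained with $t>t_0$. There $\pt Z\ge\pt W+\eps$. But also $\Delta Z\ge\Delta W$ there, so $\pt Z\le\pt W$, a contradiction.

(c) At a positive maximum of $Z-W$ over $\Om$ we would have $\Delta Z\ge\Delta W$, and hence $Z\le W$.
\end{proof}

\subsection{Extremal solutions and majorants}
We first run the exhaustion argument of \cite{BHSW} with general barriers.

\begin{proposition}\label{p:perron}
Let $a\le b$ be a subsolution and a supersolution on $[0,T)$. Then there are solutions $a\le\underline u\le\overline u\le b$ on $[0,T)$ with the following property. On any $[0,T')$ with $T'\le T$, every supersolution $v\ge a$ satisfies $v\ge\underline u$, and every subsolution $v\le b$ satisfies $v\le\overline u$.
\end{proposition}

\begin{proof}
Carath\'eodory's existence theorem gives a local solution $u_n$ on $\Om_n$ which equals $a$ outside $\Om_n$. By Lemma~\ref{l:comp}(a), $a\le u_n\le b$, so $u_n$ extends to $[0,T)$. The same lemma gives $u_n\le u_{n+1}$, and $u_n\le v$ for every supersolution $v\ge a$. Let $\underline u=\lim u_n$. Since $|\Phi u_n|\le|\Phi a|+|\Phi b|$, dominated convergence yields
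\[
\underline u(t)=u_0+\int_0^t(f-\Delta\Phi\underline u)\,ds,
\]
so $\underline u$ is a solution. Using $b$ as exterior value gives $\overline u$ in the same way.
\end{proof}

Let now $u_0,f\ge0$. For finite $\Om$, let $u_\Om$ be the solution on $\Om$ which vanishes outside $\Om$, and let $U_\Om$ be its potential. By comparison, $0\le u_\Om\le\max_\Om u_0+\int_0^t\max_\Om f\,ds$. Thus $u_\Om$ is global, and it increases with $\Om$.

For $g\ge0$, the \emph{life span} $T^*(g)$ is the supremum of those $T$ for which there is a nonnegative solution on $[0,T)$ with data $(g,0)$. Here $\sup\emptyset=0$. A \emph{parabolic majorant} of a function $g$ on $[0,T)$ is a map $W\colon[0,T)\to\F$, of class $C^1$ at each vertex, with
\[
W\ge0\qquad\text{and}\qquad\pt W\ge\phi(g-\Delta W).
\]

\begin{lemma}\label{l:par}
Let $u_0,f\ge0$. A nonnegative solution on $[0,T)$ exists if and only if $\sup_\Om U_\Om(t)\in\F$ for all $t<T$. In this case, $\sup_\Om u_\Om$ is a solution and lies below every nonnegative supersolution. In particular:
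\begin{enumerate}[(a)]
\item for $g\ge0$, $T^*(g)\ge T$ if and only if $g$ has a parabolic majorant on $[0,T)$;
\item if $T^*(g_+(t))=\infty$ for all $t$, then there is a global nonnegative solution with data $(u_0,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every nonnegative supersolution dominates $u_\Om$. Conversely, let $U=\sup_\Om U_\Om$ take values in $\F$. Then $u_\Om\le g_++\A U$ by \eqref{int}, and monotone convergence along $(\Om_n)$ shows that $\sup_\Om u_\Om$ has potential $U$ and satisfies \eqref{int}. Hence it is a solution.

For (a), the potential of a nonnegative solution is a parabolic majorant, and every parabolic majorant dominates $U_\Om$ by Lemma~\ref{l:comp}(b). For (b), note that $\pt U_\Om\le\phi(g_+(t_1)-\Delta U_\Om)$ on $[0,t_1]\times\Om$. So a parabolic majorant of $g_+(t_1)$ dominates $U_\Om$ on $[0,t_1]$.
\end{proof}

We turn to the implicit Euler step
\begin{equation}\label{E}
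v+\lambda\Delta\Phi v=g,\qquad v\ge0,\quad\Phi v\in\F,
\end{equation}
where $g\ge0$ and $\lambda>0$. For nonlinear resolvents on graphs, see \cite{BSW,SZ}. For finite $\Om$, there is $v_\Om\ge0$ which vanishes outside $\Om$ and solves the equation on $\Om$. Indeed, let $M=1+\max_\Om g$. On the cube $[0,M]^\Om$, the $x$-component of $v+\lambda\Delta\Phi v-g$ is nonpositive where $v(x)=0$ and positive where $v(x)=M$, so the Poincar\'e--Miranda theorem applies. We put $V_\Om=\lambda\Phi v_\Om$, so that $V_\Om=\lambda\phi(g-\Delta V_\Om)$ on $\Om$. A \emph{$\lambda$-majorant} of $g$ is a function $V\in\F$ with
\[
V\ge0\qquad\text{and}\qquad V\ge\lambda\phi(g-\Delta V).
\]

\begin{lemma}\label{l:ell}
The following are equivalent: \textup{(a)} \eqref{E} is solvable; \textup{(b)} $g$ has a $\lambda$-majorant; \textup{(c)} $\sup_\Om V_\Om\in\F$.
\end{lemma}

\begin{proof}
If $v$ solves \eqref{E}, then $\lambda\Phi v$ is a $\lambda$-majorant. By Lemma~\ref{l:comp}(c), $V_\Om$ lies below every $\lambda$-majorant and increases with $\Om$. If $V=\sup_\Om V_\Om\in\F$, then $v_{\Om_n}\to v:=g-\Delta V$ pointwise. Hence $v\ge0$ and $V=\lambda\Phi v$.
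\end{proof}

Let $\Lambda(g)\in[0,\infty]$ be the supremum of those $\lambda$ for which \eqref{E} is solvable. By (b), \eqref{E} is solvable for all $\lambda<\Lambda(g)$, and $\Lambda$ is nonincreasing in $g$. If $g$ is bounded, then the constant $\lambda\phi(\sup g)$ is a $\lambda$-majorant, so $\Lambda(g)=\infty$.

\section{Optimal data on arbitrary graphs: life span and global existence}\label{s:euler}

\subsection{The life span}

\begin{theorem}\label{t:life}
Let $G$ be a graph and $g\ge0$.
\begin{enumerate}[(i)]
\item For every $\phi$, we have $T^*(g)\ge\Lambda(2g)/2$.
\item Under \FD, $T^*(g)=\Lambda(g)\in\{0,\infty\}$.
\item Under \SD, $C^{-1}\Lambda(g)\le T^*(g)\le C\Lambda(g)$, where $C$ depends only on $\phi$. For $\phi=\phi_m$ with $m>1$,
\[
\frac{\Lambda(g)}{m-1}\le T^*(g)\le\Big(\frac m{m-1}\Big)^m\Lambda(g).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: Lower bounds for $T^*$.} We construct parabolic majorants. Let $v$ solve \eqref{E} with $2g$ in place of $g$, and let $W=\alpha\lambda\Phi v$ with $\alpha=\frac12+\frac t\lambda$. For $t<\lambda/2$,
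\[
g-\Delta W=(1-2\alpha)g+\alpha v\le v\qquad\text{and}\qquad\pt W=\Phi v .
\]
This proves (i).

Now let $v$ solve \eqref{E}, and let $W=\alpha(t)\lambda\psi(v)$ with $\alpha\ge1$. Then $g-\Delta W\le(1-\alpha)g+\alpha v\le\alpha v$. So $W$ is a parabolic majorant as long as $\lambda\alpha'\psi(v)\ge\psi(\alpha v)$. Under \DB, we can take $\alpha=1+Kt/\lambda$ for $t<\lambda/K$, and thus $T^*(g)\ge\Lambda(g)/K$. Under \FD, we can take $\alpha=e^{Kt/\lambda}$, and thus $\Lambda(g)>0$ implies $T^*(g)=\infty$. For $\phi_m$ with $m>1$, take instead $W=\alpha\lambda v^m$, where $\lambda\alpha'=\alpha^m$ and $\alpha(0)=1$. This $\alpha$ exists for $t<\lambda/(m-1)$.

\medskip\noindent
\textbf{Step 2: The upper bound under \FD.} In this step and the next, $u$ is any nonnegative solution on $[0,T)$ with data $(g,0)$, and $0<t_1<T$. Put
\[
\lambda=\frac{(1-\theta)t_1}K,\qquad\alpha(t)=(t/t_1)^{1/(1-\theta)},\qquad Z=\alpha V_\Om-t .
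\]
On $[0,t_1]\times\Om$, we have $g-\Delta Z\ge(1-\alpha)g+\alpha v_\Om\ge\alpha v_\Om$. By \FD,
\[
\pt Z=K^{-1}\alpha^\theta\phi(v_\Om)-1\le\psi(\alpha v_\Om)-1\le\phi(g-\Delta Z).
\]
Since $Z\le0$ for $t=0$ and outside $\Om$, Lemma~\ref{l:comp}(b) gives $V_\Om\le U(t_1)+t_1$. By Lemma~\ref{l:ell}, $\Lambda(g)\ge(1-\theta)T^*(g)/K$. With Step~1, this proves (ii).

\medskip\noindent
\textbf{Step 3: The upper bound under \SD.} Let $\theta'=\theta/(\theta-1)$ and $\eta(t)=(1-t/t_1)^{\theta'}$, so that $|\eta'|$ has integral $1$ on $[0,t_1]$. Set
\begin{equation}\label{avg}
V:=\int_0^{t_1}\eta\,\Phi u\,dt=\int_0^{t_1}|\eta'|\,U\,dt\in\F,
\qquad z:=g-\Delta V=\int_0^{t_1}|\eta'|\,u\,dt .
\end{equation}
Since $|\eta'|=\theta't_1^{-1}\eta^{1/\theta}$, H\"older's inequality gives, for $h\ge0$,
\begin{equation}\label{hol}
\int_0^{t_1}|\eta'|h^{1/\theta}dt\le\theta'\Big(\frac1{t_1}\int_0^{t_1}\eta h\,dt\Big)^{1/\theta}.
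\end{equation}
For $\phi_m$, take $\theta=m$ and $h=u^m$. This shows that $V$ is a $\lambda$-majorant with $\lambda=(1-1/m)^mt_1$.

For general $\phi$, consider a vertex with $z\ge2$ and put $s=z/2$. By \SD,
\[
u\le s+s\big(K\psi(u)/\psi(s)\big)^{1/\theta}.
\]
Integrating against $|\eta'|$ and using \eqref{hol}, we obtain $\psi(s)\le K(\theta')^\theta(V+t_1)/t_1$. By \DB, it follows that $\phi(z)\le C(V+t_1)/t_1$ at every vertex, with $C=K^2(\theta')^\theta+\phi(2)$. Hence $V+t_1$ is a $(t_1/C)$-majorant of $g$. This proves (iii).
\end{proof}

\subsection{Global solutions}
The next lemma allows us to add constants to the data.

\begin{lemma}\label{l:shift}
Assume \DB. Let $g\ge0$ and let $c\ge0$ be a constant. If $g-c$ has a parabolic majorant $W$ on $[0,T)$ with $\pt W\ge0$, then $T^*(g)\ge T/K$. In particular, $T^*(g+c)\ge T^*(g)/K$.
\end{lemma}

\begin{proof}
Let $\widetilde W(t)=W(Kt)+(K+\psi(2c))t$ and $s=g-c-\Delta W(Kt)$. Then $\psi(s)\le1+(\pt W)(Kt)$, so
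\[
\phi(g-\Delta\widetilde W)\le\psi(s+c)\le K\psi(s)+\psi(2c)\le\pt\widetilde W.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:main}
Let $G$ be a graph, let $u_0\colon X\to\R$, and let $f(\cdot,x)\in C([0,\infty))$ for all $x$.
\begin{enumerate}[(i)]
\item Suppose that, for all $t>0$ and both signs, $v+t\Delta\Phi v=\pm2g_\pm(t)$ has a solution with $\pm v\ge0$. Then there are a global subsolution $a\le0$ and a global supersolution $b\ge0$. Every such pair encloses a minimal and a maximal global solution, as in Proposition~\ref{p:perron}.
\item Assume \FD{} or \SD, and let $u_0$ and $f$ be bounded below. A global solution bounded below exists if and only if $v+t\Delta\Phi v=g_+(t)$ has a nonnegative solution for all $t>0$. In this case, for every $A\le\min\{0,\inf u_0\}$, there is a least global solution $\underline u$ above
\[
a(t)=A-\int_0^t\|f^-(s,\cdot)\|_\infty\,ds .
\]
\item These solutions are pointwise if they are bounded or if $G$ is locally finite. On any graph, the solution $\underline u$ in \textup{(ii)} is pointwise if $f$ is bounded and $\phi=\phi_m$ with $m\ne1$.
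\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $t'\ge t>0$, we have $\Lambda(2g_+(t))\ge\Lambda(2g_+(t'))\ge t'$. So $T^*(g_+(t))=\infty$ by Theorem~\ref{t:life}(i). Lemma~\ref{l:par}(b) gives a global solution $b\ge0$ with data $(u_0^+,f^+)$, which is a supersolution for $(u_0,f)$. The same argument for the nonlinearity $s\mapsto-\phi(-s)$ and the data $(u_0^-,f^-)$ gives $-a$. Now apply Proposition~\ref{p:perron}.

(ii) If the Euler steps are solvable, we obtain $b$ as above, using parts (ii) and (iii) of Theorem~\ref{t:life}. The displayed function $a\le0$ is a subsolution, so Proposition~\ref{p:perron} gives $\underline u$.

Conversely, let $u$ be a global solution bounded below, and fix $t_0<t_1$. Choose $c\ge0$ with $g_-(t_1)\le c$ and $\Phi u\ge-c$ on $[0,t_1]\times X$. For $0\le t<t_1-t_0$, the function $W(t)=U(t_0+t)+c(t_0+t)$ is nonnegative and nondecreasing. By \eqref{int},
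\[
g_+(t_0)-c-\Delta W(t)\le u(t_0+t),
\]
so $W$ is a parabolic majorant of $g_+(t_0)-c$. Lemma~\ref{l:shift} gives $T^*(g_+(t_0))\ge(t_1-t_0)/K$. Letting $t_1\to\infty$ and using Theorem~\ref{t:life}, we get $\Lambda(g_+(t_0))=\infty$.

(iii) Only the last assertion needs proof. Fix $t_1>0$ and a constant $F\ge0$ with $f\le F$ on $[0,t_1]\times X$. By Lemmas~\ref{l:shift} and~\ref{l:par}, the least nonnegative solution $b$ with data $(u_0^+,F)$ is global. Moreover, $a\le\underline u\le b$ on $[0,t_1)$. We use the scaling argument of B\'enilan and Crandall \cite{BC}. For $r\ge1$, the function $rb(r^{m-1}t)$ solves the problem with data $(ru_0^+,r^mF)$, so it dominates $b(t)$.

Let $I\subset(0,t_1)$ be a compact interval. Choose $t_*>0$ with $\Phi b(t_*)\in\F$, to the right of $I$ if $m>1$ and to the left of $I$ if $m<1$. Then $b(t)\le Cb(t_*)$ for $t\in I$. Hence each series $\A\Phi\underline u(t,x)$ converges absolutely and uniformly on $I$.
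\end{proof}

\subsection{Sharpness of the assumptions on the nonlinearity}

\begin{proposition}\label{p:sharp}
Suppose that $\phi(s_jr)/\phi(s_j)\to r$ for all $r\ge0$ along some sequence $s_j\to\infty$. Then there are a graph and $g\ge0$ with $T^*(g)=\infty$ and $\Lambda(g)=0$.
\end{proposition}

\begin{proof}
Fix $j\ge1$. Consider the path $\{0,\dots,n\}$ with unit weights, unit measure and no killing. We impose the value $0$ at the vertex $0$ and take the datum $M\one_{\{n\}}$. Let $y$ solve the heat equation, and let $z$ solve the linear Euler step of length $1/j$. The power series of the semigroup and the inequality $(j+2)z(k)\ge z(k+1)$ give
\[
y(t,1)\le Me^{4t}\frac{(4t)^{n-1}}{(n-1)!},\qquad z(1)\ge M(j+2)^{-n}.
\]
So we can choose $n=n_j$ and $M=M_j$ with $\int_0^jy(t,1)\,dt<2^{-j}$ and $z(1)/j>1$.

The rescalings of $\phi$ in the hypothesis are monotone, so they converge locally uniformly. By compactness and by uniqueness for the linear problems, the corresponding solutions on the path converge to $y$ and $z$. Also, the hypothesis forces $\phi(s_j)\to\infty$. After passing to a subsequence, we may therefore assume that $\phi(s_j)\ge2^j$ and that the solutions $y_j,z_j$ for $\phi^{(j)}=\phi(s_j\,\cdot)/\phi(s_j)$ satisfy
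\[
Y_j(j,1)<2^{-j},\quad Z_j(1)>1,\qquad\text{where }Y_j(t)=\int_0^t\phi^{(j)}(y_j)\,ds,\quad Z_j=\frac{\phi^{(j)}(z_j)}j .
\]

Glue all the paths at $o=0$, with $\mu(o)=1$ and $\kappa=0$. On the $j$-th path, give the edges weight $1/\phi(s_j)$ and the other vertices measure $1/s_j$, and let $g=s_jM_j\one_{\{n_j\}}$. Then $s_jy_j$ and $s_jz_j$ solve the Dirichlet problems for $\phi$ on this path. The function $q(t)=\sum_jY_j(t,1)$ is finite and continuous. Define
\[
W=\phi(s_j)Y_j+\int_0^t\phi(q)\,ds\qquad\text{on the $j$-th path.}
\]
Then $g-\Delta W$ equals $q$ at $o$ and $s_jy_j$ elsewhere. So $W$ is a parabolic majorant, and $T^*(g)=\infty$.

A $\lambda$-majorant $V$ would be a $(1/j)$-majorant for $j\ge1/\lambda$. Lemma~\ref{l:comp}(c) would give $V\ge\phi(s_j)Z_j$ on the $j$-th path, so $\A V(o)\ge\sum_{j\ge1/\lambda}Z_j(1)=\infty$. Hence $\Lambda(g)=0$.
\end{proof}

\begin{corollary}\label{c:sharp}
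Assume \DB{} and that $\phi(s)/s$ is monotone for large $s$. Then the equivalence in Theorem~\ref{t:main}\textup{(ii)} holds on all graphs if and only if \FD{} or \SD{} holds.
\end{corollary}

\begin{proof}
If $\phi$ is bounded above, then \FD{} holds. Otherwise, let $\sigma(s)=\phi(s)/s$. If $\liminf_{s\to\infty}|\log(\sigma(Ls)/\sigma(s))|>0$ for some $L>1$, then iteration gives \FD{} or \SD, according as $\sigma$ decreases or increases. If there is no such $L$, choose $s_j\ge j^2$ with $\sigma(js_j)/\sigma(s_j/j)\to1$. By monotonicity, $\sigma(rs_j)/\sigma(s_j)\to1$ for all $r>0$, and Proposition~\ref{p:sharp} applies.
\end{proof}

\section{Graphs of bounded geometry: growth thresholds and classification}\label{s:bg}

From now on, $f=0$ and $u_0\ge0$. In this section, $G$ satisfies \BG, so all solutions on $X$ are pointwise.

\subsection{Nonlinearities of at most linear growth}
A vertex at level $s_k$ raises a neighbor to level $s_{k-1}$ in a time of order $s_{k-1}/\psi(s_k)$. The quantity $\tau_n$ in \eqref{tau} is the least total time for $n$ such transfers. We show that this mechanism is the only obstruction to local existence.

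\begin{theorem}\label{t:travel}
Assume \BG, \DB{} and $\sup_{s\ge1}\phi(s)/s<\infty$. Then $T^*(u_0)>0$ if and only if $\inf_{x\ne o}\tau_{|x|}(u_0(x))>0$.
\end{theorem}

\begin{proof}
By \DB, $\psi(1+s)\le K\psi(1)\psi(s)$ for $s\ge0$.

\medskip\noindent
\textbf{Step 1: Necessity.} Let $u\ge0$ be a solution on $[0,T)$ and let $z=1+u$. For $y\sim x$, the growth bound on $\phi$ gives $\pt z(x)\ge-C_1z(x)+c_0\psi(u(y))$. Fix $0<\delta_0<T$ with $C_1\delta_0\le\log2$. For $t,\delta\ge0$ with $t+\delta\le\delta_0$, we get first $z(t+\delta)\ge z(t)/2$ and then, by \DB,
\begin{equation}\label{step}
z(t+\delta,x)\ge c\,\delta\,\psi(z(t,y))
\end{equation}
with a fixed $c>0$.

Suppose that the infimum vanishes, and let $M\ge1$. There are a vertex $x$ and a chain $(s_k)$ for $\tau_{|x|}(u_0(x))$ whose sum is less than $c\delta_0/M$. After replacing $s_0$ by $M$, the sum is less than $c\delta_0$. Apply \eqref{step} along a geodesic from $x$ to $o$, with $\delta=s_{k-1}/(c\psi(s_k))$ for $k=|x|,\dots,1$. This gives $z(t,o)\ge M$ for some $t\le\delta_0$. Since $M$ is arbitrary, this contradicts the continuity of $u(\cdot,o)$.

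\medskip\noindent
\textbf{Step 2: Regularization.} Assume now that the infimum is positive. If $\phi$ is bounded above, then $t\sup\phi$ is a parabolic majorant. So let $\phi(s)\to\infty$ as $s\to\infty$. Put $\bar\psi(s)=s^{-1}\int_0^s\psi$ and $\rho=1/\bar\psi$. Then $\psi/(2K)\le\bar\psi\le\psi$ and $\bar\psi(2s)\le K\bar\psi(s)$. Moreover,
\[
s^2\bar\psi'(s)=\int_0^s(\psi(s)-\psi(r))\,dr
\]
is nonnegative and nondecreasing. Hence $|\rho'(r)|\ge|\rho'(s)|/(4K^2)$ for $s\le r\le2s$, and
\begin{equation}\label{rho}
s|\rho'(s)|\le4K^2\big(\rho(s)-\rho(2s)\big).
\end{equation}
For $s\ge1$, define
\[
F_1(s)=\rho(s),\qquad F_{n+1}(s)=\min_{\beta\ge1}\big(F_n(\beta)+\beta\rho(s)\big).
\]
By induction, $F_n$ is continuous and nonincreasing, tends to $0$ at infinity, and satisfies $F_n\ge\tau_n$. Let $n(x)=\max\{|x|,1\}$. By our assumptions, we can choose $\sigma>0$ with
\[
\sigma<\inf_xF_{n(x)}(1+u_0(x))\qquad\text{and}\qquad\sigma\le\inf_{s\ge1}s\rho(s).
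\]
Considering $\beta\le s$ and $\beta>s$ separately, we see that
\begin{equation}\label{Fmon}
F_{n+1}\ge\min\{F_n,\sigma\}.
\end{equation}

\medskip\noindent
\textbf{Step 3: Sufficiency.} Let $\Om$ be finite, $z=1+u_\Om$ and $L=17K^3D$. We claim that
\begin{equation}\label{claim}
F_{n(x)}(z(t,x))>\sigma-Lt\qquad\text{for all }t\ge0,\ x\in X.
\end{equation}
This holds for $t=0$ and outside $\Om$. Suppose that it first fails at time $t>0$, at the vertex $x\in\Om$. Write $n=n(x)$ and $s=z(t,x)$, so that $F_n(s)=\sigma-Lt$. By the definition of $F_n$, there are $\alpha\ge0$ and $\beta\ge1$ with $F_n\le\alpha+\beta\rho$ and equality at $s$. The function $r\mapsto\alpha+\beta\rho(z(r,x))-\sigma+Lr$ is positive for $r<t$ and vanishes at $t$. Therefore,
\begin{equation}\label{touch}
L\le\beta|\rho'(s)|\,\pt z(t,x).
\end{equation}
Let $y\sim x$. Since $n(y)\le n+1$ and $F_{n(y)}(z(t,y))\ge\sigma-Lt$, \eqref{Fmon} gives
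\[
\alpha+\beta\rho(s)=\sigma-Lt\le F_{n+1}(z(t,y))\le\alpha+\beta\rho(2s)+2s\rho(z(t,y)).
\]
By \eqref{rho}, $\beta|\rho'(s)|\,\bar\psi(z(t,y))\le8K^2$. On the other hand, $\pt z(t,x)\le2KD\max_{y\sim x}\bar\psi(z(t,y))$. So \eqref{touch} yields $L\le16K^3D$, a contradiction.

By \eqref{claim}, $u_\Om(t,x)$ is bounded for $t\le\sigma/(2L)$ by a constant which depends on $x$ but not on $\Om$. As $G$ is locally finite, Lemma~\ref{l:par} gives $T^*(u_0)\ge\sigma/(2L)$.
\end{proof}

\begin{example}
Let $\phi(s)\asymp s$ for large $s$, as for the heat equation or the Stefan nonlinearity $(s-1)^+$. The inequality of arithmetic and geometric means gives $\tau_n(s)\asymp ns^{-1/n}$ for $s\ge1$. The criterion then says that $u_0(x)\le(C|x|)^{|x|}$ for some $C$ and all $x\ne o$.
\end{example}

\subsection{All nonnegative solutions of the fast diffusion equation}
Let $\phi=\phi_m$ with $0<m<1$. For $\omega\colon X\to[0,\infty)$, put
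\[
\widehat\omega(x)=\sup_ym^{d(x,y)}\omega(y),\qquad\omega^\infty(x)=\limsup_{|y|\to\infty}m^{d(x,y)}\omega(y).
\]
Thus $\tr g=(\log(1+g))^\infty$. The map $\omega\mapsto\omega^\infty$ is monotone, ignores additive constants and commutes with finite maxima.

\begin{lemma}\label{l:trop}
\begin{enumerate}[(a)]
\item If $\widehat\omega(o)<\infty$, then $\omega^\infty\in\HH$ and $(\widehat\omega)^\infty=\omega^\infty$.
\item If $h\in\HH$, then $h^\infty=h$. Every $x_0$ is the start of a path $(x_k)$ with $|x_k|\to\infty$ and $h(x_0)=m^kh(x_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\ne x$, we have $m^{d(x,y)}=m\max_{x'\sim x}m^{d(x',y)}$. The maximum is over a finite set, so $\omega^\infty\in\HH$. For finite $E$, the triangle inequality gives
\[
m^{d(x,y)}\widehat\omega(y)\le\max\Big\{m^{d(x,y)}\max_E\omega,\ \sup_{y'\notin E}m^{d(x,y')}\omega(y')\Big\}.
\]
Hence $(\widehat\omega)^\infty\le\omega^\infty$. The reverse inequality follows from $\widehat\omega\ge\omega$.

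(b) The case $h=0$ is clear. Otherwise, $h(x)\ge m^{d(x,y)}h(y)$ for all $x,y$, so $h>0$ and $h^\infty\le h$. Choose $x_{k+1}\sim x_k$ with $h(x_k)=mh(x_{k+1})$. These vertices are distinct, so $|x_k|\to\infty$ and $h^\infty(x_0)\ge h(x_0)$.
\end{proof}

The estimate \eqref{H2} below is a Harnack inequality for $\log(1+u)$.

\begin{lemma}\label{l:harnack}
Let $u\ge0$ be a solution on $[0,T)\times\Om$ which is nondecreasing in $t$ outside $\Om\subseteq X$. Let $\omega=\log(1+u)$ and $0\le s<t<T$. Then
\begin{align}
\omega(t,x)&\ge\omega(s,x)-D(t-s)&&\text{for }x\in X,\label{H1}\\
\omega(t,x_0)&\ge m^n\omega(s,x_n)-E_{t-s}&&\text{for paths }(x_0,\dots,x_n)\text{ with }x_0,\dots,x_{n-1}\in\Om,\label{H2}\\
\omega(t,x)&\le C_t+\max\Big\{\omega(0,x),\,m\max_{y\sim x}\omega(t,y)\Big\}&&\text{for }x\in\Om.\label{H3}
\end{align}
Here $C_t=\log(1+Dte^{Dt})$, and $E_{t-s}$ depends only on $t-s$, $m$, $c_0$ and $D$.
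\end{lemma}

\begin{proof}
Let $z=1+u$. On $\Om$, $\pt z\ge-Dz$, which gives \eqref{H1}. Also $\pt z(x)\le D\max_{y\sim x}z(y)^m$. Integrating this and using \eqref{H1}, we get \eqref{H3}.

For $x\in\Om$ and $y\sim x$, we have $\pt z(x)\ge-2Dz(x)+c_0z(y)^m$. With \eqref{H1}, this yields
\[
\omega(r+\delta,x)\ge m\,\omega(r,y)+\log(c_0\delta)-3D\delta .
\]
Starting at time $s$, apply this from $x_k$ to $x_{k-1}$ with $\delta_k=2^{-k}(t-s)$, for $k=n,\dots,1$. Then use \eqref{H1} to reach time $t$. The total error is at most
\[
E_{t-s}:=D(t-s)+\sum_{k\ge1}m^{k-1}\big(|\log(c_0\delta_k)|+3D\delta_k\big)<\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:class}
Assume \BG, let $\phi=\phi_m$ with $0<m<1$, and let $0<T\le\infty$. A nonnegative solution on $[0,T)$ exists if and only if
\begin{equation}\label{dexp}
\sup_xm^{|x|}\log(1+u_0(x))<\infty .
\end{equation}
In this case, $u\mapsto(\tr u(t))_{0<t<T}$ is a bijection from the set of these solutions onto the set of maps $h\colon(0,T)\to\HH$ which satisfy $h\ge\tr u_0$ and are nondecreasing and left-continuous at each vertex.
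\end{theorem}

\begin{proof}
Write $\omega_0=\log(1+u_0)$.

\medskip\noindent
\textbf{Step 1: Properties of the trace.} Let $u\ge0$ be a solution and $\omega=\log(1+u)$. By \eqref{H2},
\begin{equation}\label{low}
\widehat{\omega(s)}\le\omega(t)+E_{t-s}\qquad\text{for }0\le s<t<T.
\end{equation}
So \eqref{dexp} holds, and $\tr u(s)\in\HH$ by Lemma~\ref{l:trop}. By \eqref{H1}, the trace is nondecreasing on $[0,T)$. Iterating \eqref{H3} gives
\[
\omega(t,x)\le\frac{C_t}{1-m}+\max\Big\{\widehat\omega_0(x),\ m^n\max_{d(x,y)\le n}\omega(t,y)\Big\}.
\]
As $n\to\infty$, any fixed finite set of vertices $y$ is negligible in the last term, and $m^n\le m^{d(x,y)}$. Hence
\begin{equation}\label{up}
\omega(t)\le\frac{C_t}{1-m}+\max\{\widehat\omega_0,\tr u(t)\}.
\end{equation}
Let $h_-=\sup_{s<t}\tr u(s)\in\HH$. Applying \eqref{up} at times $s\uparrow t$ shows that it holds at time $t$ with $h_-$ in place of $\tr u(t)$. By Lemma~\ref{l:trop}, $\tr u(t)\le\max\{\tr u_0,h_-\}=h_-$. So the trace is left-continuous.

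\medskip\noindent
\textbf{Step 2: Injectivity.} Let $u,v\ge0$ be solutions with datum $u_0$, equal traces, and potentials $U,V$. We show that they are comparable and then use convexity to improve the ratio to $1$. This idea is familiar from the theory of large solutions; see \cite{MV}.

Fix $t_1,\delta,\eps>0$ with $t_1+\delta<T$, and let $0\le t\le t_1$. By \eqref{up} for $u$, and by \eqref{low} and \eqref{H1} for $v$, we have $1+u(t)\le C(1+v(t+\delta))$. Hence
\[
\Theta:=\sup_{[0,t_1]\times X}\frac UW<\infty,\qquad\text{where }W(t):=V(t+\delta)+\eps(1+t).
\]
Put $\zeta=(\pt W)^{1/m}=(v(t+\delta)^m+\eps)^{1/m}>0$. Then $u_0-\Delta W\le v(t+\delta)\le\zeta$. By \eqref{H1}, $V(t+\delta)\le C(1+v(t+\delta))^m$. So $W\le C'\zeta$ on $[0,t_1]\times X$ for some constant $C'$.

Suppose that $\Theta>1$. Since $1/m>1$, there is $\beta\in(1,\Theta)$ with
\[
\beta^{1/m}>\Theta+(\Theta-\beta)DC'.
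\]
Choose a vertex at which $U/W$ exceeds $\beta$ at some time, and consider the first time at which $U=\beta W$ there. This time is positive, and at it $u^m=\pt U\ge\beta\zeta^m$. Therefore,
\begin{align*}
\beta^{1/m}\zeta\le u=u_0+\A U-\Deg\cdot U&\le u_0+\Theta\A W-\beta\Deg\cdot W\\
&\le\Theta(u_0-\Delta W)+(\Theta-\beta)DW\le\big(\Theta+(\Theta-\beta)DC'\big)\zeta,
\end{align*}
a contradiction. Thus $U\le W$. Letting $\delta,\eps\downarrow0$ gives $U\le V$. By symmetry, $U=V$, and so $u=v$.

\medskip\noindent
\textbf{Step 3: Surjectivity.} Assume \eqref{dexp}, let $h$ be as in the statement, and put $h(0)=\tr u_0$. Let $u_n$ be the solution on $B_n$ which equals $e^{h}-1$ outside $B_n$. By comparison with constants, it is nonnegative and exists on $[0,T)$. Let $\omega^{(n)}=\log(1+u_n)$.

Fix $t>0$. The function $H=\max\{\widehat\omega_0,h(t)\}$ satisfies $H\ge\omega_0$ and $H(x)\ge mH(y)$ for $x\sim y$. The number $M=\sup_X(\omega^{(n)}(t)-H)^+$ is finite, and \eqref{H3} gives $M\le C_t+mM$. For a lower bound, apply \eqref{H2} to the path of Lemma~\ref{l:trop}(b) for $h(s)$, stopped when it first leaves $B_n$. We obtain, for $0<s<t$,
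\begin{equation}\label{two}
h(s)-E_{t-s}\le\omega^{(n)}(t)\le\frac{C_t}{1-m}+\max\{\widehat\omega_0,h(t)\}\qquad\text{on }B_n .
\end{equation}
By the upper bound and the equation, the functions $u_n(\cdot,x)$, $n>|x|$, are uniformly bounded and uniformly Lipschitz on compact intervals. By local finiteness, a subsequence converges to a solution $u$, and $\log(1+u)$ satisfies \eqref{two} on $X$. Lemma~\ref{l:trop} gives $h(s)\le\tr u(t)\le h(t)$, so $\tr u=h$ by left-continuity. The choice $h\equiv\tr u_0$ shows that \eqref{dexp} suffices for existence.
\end{proof}

\begin{remark}[The optimal uniqueness class]
There is at most one nonnegative solution with $\log(1+u(t,x))=o(m^{-|x|})$ for each $t$, since such a solution has trace zero. Here $o$ cannot be replaced by $O$. Indeed, $h_0=(m^{-|\cdot|})^\infty\in\HH$ satisfies $h_0(o)=1$. The traces $\max\{\tr u_0,ch_0\}$ with $c>0$ give infinitely many solutions for each datum satisfying \eqref{dexp}, and all of them have this growth by \eqref{low}.
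\end{remark}

\begin{example}
On $\Z$, Lemma~\ref{l:trop}(b) gives $\HH=\{\max\{\alpha m^{-x},\beta m^x\}\mid\alpha,\beta\ge0\}$. So the nonnegative solutions with a given bounded datum correspond exactly to the pairs of nondecreasing left-continuous functions $\alpha,\beta\colon(0,T)\to[0,\infty)$.
\end{example}

\section{The porous medium equation on Cayley graphs}\label{s:cayley}

Let $G$ be the Cayley graph of a group with respect to a finite symmetric generating set $S$ not containing the identity. We take unit edge weights, $\mu=1$ and $\kappa=0$, and assume $\#B_R\asymp R^N$ for $R\ge1$, with $N\ge1$. Let $\phi=\phi_m$ with $m>1$, and put
\[
\gamma=\frac{2m}{m-1},\qquad[g]=\limsup_{R\to\infty}R^{2-N-\gamma}\sum_{B_R}g .
\]
Note that $\gamma-2=2/(m-1)$ and $m(\gamma-2)=\gamma$.

Let $D=2|S|$, let $P=\operatorname{id}-\Delta/D$ be the lazy random walk, and let $p_n$ be the kernel of $P^n$. Hebisch and Saloff-Coste \cite[Theorem~5.1]{HSC} proved that, for some $C_0\ge1$ and all $n\ge1$,
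\begin{equation}\label{gauss}
\begin{aligned}
p_n(x,y)&\le C_0n^{-N/2}e^{-d(x,y)^2/(C_0n)}&&\text{for all }x,y,\\
p_n(x,y)&\ge C_0^{-1}n^{-N/2}e^{-C_0d(x,y)^2/n}&&\text{if }d(x,y)\le n/C_0 .
\end{aligned}
\end{equation}
We need a growth estimate for majorants and a family of barriers.

\begin{lemma}\label{l:growth}
If $V$ is a $\lambda$-majorant of $g\ge0$, then, with $C$ depending only on $m$ and $D$,
\[
P^nV(o)+\sum_{0\le k<n}P^kg(o)\le C\big(V(o)+\lambda^{-1/(m-1)}n^{\gamma/2}\big).
\]
\end{lemma}

\begin{proof}
Let $y_k=P^kV(o)$ and $Y=\max_{k\le n}y_k$. Apply $P^k$ to $g-\Delta V\le(V/\lambda)^{1/m}$. By Jensen's inequality, $P^kg(o)+D(y_{k+1}-y_k)\le(y_k/\lambda)^{1/m}$. After summation, both $DY$ and $\sum_{k<n}P^kg(o)$ are at most $Dy_0+n(Y/\lambda)^{1/m}$. The claim follows from Young's inequality
\[
n(Y/\lambda)^{1/m}\le\tfrac12DY+C\lambda^{-1/(m-1)}n^{\gamma/2}.\qedhere
\]
\end{proof}

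\begin{lemma}\label{l:cut}
There are $L,R_1\ge1$ such that, for every $R\ge R_1$, some $\xi_R\colon X\to[0,2]$ satisfies
\[
-\Delta\xi_R\le LR^{-2}\xi_R,\qquad\xi_R\le2^{-\gamma-2}\text{ on }B_R,\qquad\xi_R(x)\ge1\text{ for }|x|\ge2R .
\]
\end{lemma}

\begin{proof}
Let $q=1-\nu R^{-2}$, where $\nu\ge1$ is chosen below and $R^2\ge2\nu$. Put
\[
\Pi=(1-q)\sum_{k\ge0}q^kP^k,\qquad\xi_R=2\Pi\one_{\{|x|\ge3R/2\}} .
\]
Then $qP\xi_R\le\xi_R$, so $-\Delta\xi_R\le2D\nu R^{-2}\xi_R$. By \eqref{gauss} and the volume growth, $\sum_yp_k(x,y)d(x,y)^2\le Ck$. By Chebyshev's inequality, the probability measure $\Pi(x,\cdot)$ gives mass at most $4C/\nu$ to $\{y\mid d(x,y)\ge R/2\}$. It remains to choose $\nu$ with $8C/\nu\le2^{-\gamma-2}$.
\end{proof}

\begin{theorem}\label{t:cayley}
There is $C$, depending only on $G$ and $m$, such that every $u_0\ge0$ satisfies
\[
C^{-1}[u_0]^{1-m}\le T^*(u_0)\le C[u_0]^{1-m}.
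\]
In particular, a nonnegative solution exists locally if and only if $[u_0]<\infty$, and globally if and only if $[u_0]=0$. On any $[0,T)$, there is at most one nonnegative solution with datum $u_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:life}, it suffices to prove the bounds for $\Lambda(g)$, where $g=u_0$.

\medskip\noindent
\textbf{Step 1: The upper bound.} Let $V$ be a $\lambda$-majorant of $g$. For large integers $R$ and $R^2\le k<2R^2$, \eqref{gauss} gives $P^kg(o)\ge cR^{-N}\sum_{B_R}g$. By Lemma~\ref{l:growth},
\[
R^{2-N}\sum_{B_R}g\le C\big(V(o)+\lambda^{-1/(m-1)}R^\gamma\big).
\]
Hence $[g]\le C\lambda^{-1/(m-1)}$.

\medskip\noindent
\textbf{Step 2: The lower bound.} Since $\Lambda(cg)=c^{1-m}\Lambda(g)$ for $c>0$, it suffices to bound $\Lambda(g)$ from below when $[g]<1$. Choose $R_0\ge R_1$ with $\sum_{B_R}g\le R^{N+\gamma-2}$ for $R\ge R_0$. For powers of two $R\ge R_0$, let
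\[
Q_R=\frac1D\sum_{0\le k<R^2}P^k(g\one_{B_{2R}}).
\]
By \eqref{gauss}, $p_k(x,y)\le CR^{-N}$ whenever $k\ge R^2$ or $d(x,y)\ge R$. So, with $C_1$ independent of $g$ and $R$,
\begin{align*}
g-\Delta Q_{2R}&=P^{4R^2}(g\one_{B_{4R}})\le C_1R^{\gamma-2}&&\text{on }B_{2R},\\
Q_{2R}-Q_R&=\frac1D\sum_{R^2\le k<4R^2}P^k(g\one_{B_{4R}})+\frac1D\sum_{k<R^2}P^k(g\one_{B_{4R}\setminus B_{2R}})\le C_1R^\gamma&&\text{on }B_R .
\end{align*}
Put $M=2(C_1+1)$, $C_2=C_1+2^{\gamma+1}ML$ and $\lambda=C_2^{-m}$. We claim that, for every finite $\Om$ and all these $R$,
\begin{equation}\label{ind}
V_\Om\le Q_R+MR^\gamma\qquad\text{on }B_R .
\end{equation}
This is true for large $R$, since $V_\Om$ is bounded. Assume it for $2R$, and let
\[
W=Q_{2R}+M(2R)^\gamma\xi_R+R^\gamma .
\]
Then $W\ge V_\Om$ where $|x|=2R$. On $B_{2R}$, we have $\lambda\phi(g-\Delta W)\le\lambda(C_2R^{\gamma-2})^m=R^\gamma\le W$. Also $V_\Om\le\lambda\phi(g-\Delta V_\Om)$ on all of $X$. Lemma~\ref{l:comp}(c) on $\{|x|<2R\}$ gives
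\[
V_\Om\le W\le Q_R+(C_1+M/4+1)R^\gamma\qquad\text{on }B_R .
\]
So \eqref{ind} follows by downward induction. By local finiteness and Lemma~\ref{l:ell}, $\Lambda(g)\ge\lambda$.

\medskip\noindent
\textbf{Step 3: A growth bound for arbitrary solutions.} Let $u\ge0$ be a solution on $[0,T)$, let $\underline u\le u$ be the least one, and let $U,\underline U$ be their potentials. Fix $0<t_1<T$. From now on, constants may depend on $u$ and $t_1$. The function $Z=U(t_1)-\underline U(t_1)$ satisfies $\Delta Z=\underline u(t_1)-u(t_1)\le0$. Hence $Z\le P^nZ\le P^nU(t_1)$ for all $n$. Moreover, $U(t_1)\le CV$, where $V$ is the majorant \eqref{avg} formed with a time in $(t_1,T)$ in place of $t_1$.

Fix $x$, let $n=1+|x|^2$, and let $J=\lceil2C_0^2\rceil$. If $p_n(x,y)>0$, then $|y|\le2n\le Jn/C_0$ and $|y|^2\le2d(x,y)^2+2n$. So \eqref{gauss} gives $p_n(x,y)\le Cp_{Jn}(o,y)$. By Lemma~\ref{l:growth},
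\begin{equation}\label{poly}
U(t,x)-\underline U(t,x)\le Z(x)\le CP^{Jn}V(o)\le C(1+|x|)^\gamma\qquad\text{for }t\le t_1 .
\end{equation}

\medskip\noindent
\textbf{Step 4: Uniqueness.} Fix $\beta>1$ with $\beta t_1<T$, and choose $C_\beta$ with $(r+s)^m\le\beta r^m+C_\beta s^m$ for $r,s\ge0$. Suppose that $U(t_0)\le\underline U(\beta t_0)$ for some $t_0<t_1$, as is the case for $t_0=0$. For $\delta>0$, let $I=[t_0,\min\{t_0+\delta,t_1\}]$. For integers $R\ge R_1$, put
\[
M_R=\sup_{(t,x)\in I\times B_R}\big(U(t,x)-\underline U(\beta t,x)\big)^+,\qquad
W(t)=\underline U(\beta t)+M_{2R}\Big(1+\frac{t-t_0}\delta\Big)\xi_R .
\]
By \eqref{poly}, $M_R\le CR^\gamma$. On $I\times X$, we have $u_0-\Delta W\le\underline u(\beta t)+2LR^{-2}M_{2R}\xi_R$. Since $\gamma(m-1)=2m$ and $\xi_R\le2$, this gives
\[
\phi(u_0-\Delta W)\le\beta\,\underline u(\beta t)^m+C_3M_{2R}\xi_R,
\]
where $C_3>0$ does not depend on $R$, $t_0$ or $\delta$. Choose $\delta=1/C_3$. Then the right-hand side equals $\pt W$. Also $U\le W$ for $t=t_0$ and where $|x|=2R$. By Lemma~\ref{l:comp}(b), $U\le W$ on $I\times B_{2R}$, and so $M_R\le2^{-\gamma-1}M_{2R}$. Iterating, we find $M_R\le C2^{-j}R^\gamma$ for all $j$, that is, $M_R=0$.

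After finitely many time steps, $U(t)\le\underline U(\beta t)$ on $[0,t_1]$. Letting $\beta\downarrow1$ and then $t_1\uparrow T$, we conclude that $U=\underline U$. Hence $u=\underline u$.
\end{proof}

\begin{remark}[On the lower bound]
The necessary conditions in this paper require a one-sided bound. On $\Z^2$, a harmonic function $H$ can be prescribed arbitrarily on two adjacent lines and extended line by line. Then $\phi_m^{-1}\circ H$ is a stationary solution, so sign-changing solutions can grow arbitrarily fast.
\end{remark}

\end{document}
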